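\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{times}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tgamma}{\dot{\gamma}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{On Modeling Nonmonotone Missingness at Random without Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A long-standing obstacle to inverse probability weighting is the lack of a general regression model for nonmonotone missingness at random. Existing models either exclude some missing at random mechanisms or yield negative probabilities for some values of their coefficients. We remove this obstacle by changing the denominator of the multinomial logistic link. For every family of missing data patterns, the new link is a bijection from unrestricted predictors onto all missing at random mechanisms that satisfy positivity. It can be chosen to be smooth, so that the coefficients may be estimated by unconstrained maximum likelihood. Its cost is exponential in the number of values missing from a record. We prove that exponential cost is unavoidable, in the worst case, for any model that is always valid and can approximate every mechanism.
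\end{abstract}

\section{Introduction}
\label{sec:intro}

Missingness at random (MAR) is the standard working assumption in the analysis of incomplete data \citep{rubin1976}. Let $X=(X_1,\ldots,X_d)$ be the full data and $R\subseteq\{1,\ldots,d\}$ the set of coordinates that are observed. We write $R=*$ for a complete case, $\Rc$ for the family of incomplete patterns that can occur, and $x_r$, $x_{-r}$ for the observed and missing parts of $x$ under pattern $r$. An MAR \emph{mechanism} is a collection of probabilities of the form
\begin{align}
P(R=r\mid X=x)&=\pi_r(x_r),\qquad r\in\Rc, \label{eq:mar}\\
P(R=*\mid X=x)&=\pi_*(x)=1-\sum_{r\in\Rc}\pi_r(x_r). \label{eq:complete}
\end{align}
It satisfies \emph{positivity} if $\pi_*$ is bounded away from zero. Likelihood-based inference on the law of $X$ can ignore the mechanism; see \citet{cherief2026} for recent nonparametric results. Inverse probability weighted and doubly robust estimators, on the other hand, require a model for it \citep{robins1994,tsiatis2006}.

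When the patterns are nested, or \emph{monotone}, a sequence of logistic regressions for the dropout hazards provides such a model. For nonmonotone patterns the obvious candidate is multinomial logistic regression,
\begin{equation}
\label{eq:logit}
P(R=r\mid X=x)=\frac{e^{\eta_r(x_r)}}{1+W(x)},\qquad W(x)=\sum_{t\in\Rc}e^{\eta_t(x_t)},
\end{equation}
with one predictor $\eta_r$ for each incomplete pattern. However, the denominator involves variables that are missing under pattern $r$, so \eqref{eq:logit} generally violates \eqref{eq:mar}. The underlying difficulty is that the functions $\pi_r$ have different arguments, and yet their sum must be less than one at every $x$.

There are two main alternatives. \citet{robins1997} introduced randomized monotone missingness (RMM), in which variables are revealed one at a time, and both the choice of the next variable and the decision to stop depend only on the values seen so far. \citet{sun2018} specified a separate logistic regression for each $\pi_r$ and defined $\pi_*$ by subtraction. Call a model \emph{coherent} if every value of an unrestricted parameter gives an MAR mechanism. The available approaches have the following drawbacks.

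\begin{enumerate}
\item[{\bf (I)}] {\bf Assumptions stronger than MAR}: RMM models are coherent, but some MAR mechanisms are not RMM, however flexible the component regressions \citep{robins1997}.
\item[{\bf (II)}] {\bf Negative probabilities}: separate regressions can represent any MAR mechanism, but they are not coherent, and the fitted $\pi_*$ may be negative.
\item[{\bf (III)}] {\bf Constrained fitting}: to prevent this, \citet{sun2018} imposed one nonlinear inequality for each complete case and sampled from a truncated posterior. The parameter space then depends on the data, and validity is not guaranteed at values of $X$ that are absent from the complete cases.
\end{enumerate}

The lack of a general coherent model was discussed by \citet{tsiatis2006}, and \citet{sun2018} described the problem as largely unresolved. Problems (II) and (III) are still encountered in current work \citep{mathur2026a}. The related question of which data generating processes give rise to MAR is studied by \citet{mathur2026b}.

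We solve problems (I)--(III) for every family of patterns. Our proposal is to replace the denominator in \eqref{eq:logit} by an upper bound, taken over the missing values. It is immediate that this gives an MAR mechanism. One might expect that such a conservative bound would rule out mechanisms with a large amount of missingness. We show that it does not: every MAR mechanism satisfying positivity is obtained, and from exactly one set of predictors.

The price is that the predictors must be evaluated at all completions of a record. We show that a price of this kind must be paid by every solution of the problem. With only three incomplete patterns, each missing $k$ binary variables, any coherent model that can approximate all mechanisms must read at least a constant times $2^{k/6}$ bits of its parameter in order to compute one probability. This bound needs no assumption on the form of the model or the number of its parameters, and no conjecture from complexity theory.

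Section \ref{sec:model} defines the link and states its properties. Section \ref{sec:estimation} treats estimation, and Section \ref{sec:cost} gives the lower bound. We conclude in Section \ref{sec:discussion}. All proofs appear in the supplementary materials that follow the references.

\section{Model specification}
\label{sec:model}

Let $X$ take values in a product $\X=\X_1\times\cdots\times\X_d$ of measurable spaces, equipped with a product probability measure $\nu$. This is a reference measure chosen by the analyst, with marginals $\nu_r$ and $\nu_{-r}$. Functions are identified when they agree $\nu$-almost everywhere, and $\|\cdot\|$ is the essential supremum norm. A function of $x_r$ is also regarded as a function of $x$. The set of MAR mechanisms satisfying positivity is
\[
\Pi=\Big\{(\pi_r)_{r\in\Rc}:\ 0\le \pi_r\in L^\infty(\nu_r),\ \ \big\|\textstyle\sum_r\pi_r\big\|<1\Big\}.
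\]
Let $\Pi_+$ be the subset in which every $\pi_r$ is also bounded away from zero.

We call a map $M_r:L^\infty(\nu)\to L^\infty(\nu_r)$ an \emph{envelope} if, for all $W$ and $W'$,
\begin{equation}
\label{eq:envelope}
M_rW\ge W+\tfrac12,\qquad \|M_rW-M_rW'\|\le\|W-W'\|.
\end{equation}
Given an envelope for each pattern, our link is
\begin{equation}
\label{eq:link}
\pi_r(x_r)=\frac{w_r(x_r)}{(M_rW)(x_r)},\qquad w_r=e^{\eta_r},\qquad W=\sum_{t\in\Rc}w_t .
\end{equation}
The simplest envelope is
\begin{equation}
\label{eq:hard}
(M_rW)(x_r)=1+\esssup_{y}W(x_r,y),
\end{equation}
where $y$ ranges over the values of $x_{-r}$. A similar normalization by a local maximum is used to construct doubly stochastic weights on a graph \citep{xiao2004}. Since \eqref{eq:hard} is not differentiable, we also consider the \emph{smooth envelope}
\begin{equation}
\label{eq:smooth}
(M_rW)(x_r)=\inf\Big\{m:\ \int h\{m-W(x_r,y)\}\,\nu_{-r}(dy)\le h(1)\Big\},
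\end{equation}
where $h(t)=\exp\{1/(2t-1)\}$ for $t>1/2$ and $h(t)=\infty$ otherwise. Evaluating it requires a monotone search in one variable.

Our first theorem says that the predictors are a variation independent parameterization of the whole MAR model.

\begin{theorem}
\label{thm:bijection}
The maps \eqref{eq:hard} and \eqref{eq:smooth} are envelopes. For every family $\Rc$ and every choice of envelopes, the following hold.
\begin{enumerate}
\item[(a)] The link \eqref{eq:link} is a bijection from the set of all families $(w_r)$ of bounded nonnegative functions onto $\Pi$, and $\pi_*\ge 1/(1+2W)$.
\item[(b)] The inverse is $w_r=\pi_r\,M_rW$, where $W$ is the unique bounded solution of
\begin{equation}
\label{eq:bellman}
W=\sum_{r\in\Rc}\pi_r\,M_rW .
\end{equation}
\item[(c)] The map $\eta\mapsto\pi$ is a homeomorphism from the vector space $\prod_rL^\infty(\nu_r)$ onto $\Pi_+$.
\end{enumerate}
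\end{theorem}

In part (a), the value $w_r=0$ corresponds to $\eta_r=-\infty$. With the envelope \eqref{eq:hard}, equation \eqref{eq:bellman} has the form of a Bellman equation whose discount factor is $1-\pi_*$. We solve it by the contraction argument familiar from discounted dynamic programming \citep{blackwell1965}.

As an example, take three binary variables and the patterns in which exactly one of them is missing. For $0<a<1$ let
\[
\pi_{12}=a\one(x_1>x_2),\qquad \pi_{23}=a\one(x_2>x_3),\qquad \pi_{13}=a\one(x_3>x_1).
\]
The three events are disjoint, so this mechanism lies in $\Pi$. Under RMM, $\pi_r$ is at most the probability that the first variable revealed belongs to $r$, and these three probabilities sum to at most two. Hence the mechanism is not RMM when $a>2/3$. It is obtained from \eqref{eq:link}, with either of our envelopes, by taking $w_r=\pi_r/(1-a)$.

For estimation we need differentiability as well. In the rest of this section and in Section \ref{sec:estimation}, each $\X_j$ is either $[0,1]$ or a finite subset of $[0,1]$, and $\nu$ is uniform. An unbounded variable may first be transformed to the unit interval. For $0<s\le1$, let $C^s(\X_r)$ be the Banach space of H\"older functions of $x_r$, with norm $\|f\|+[f]$, where
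\[
[f]=\sup_{x\ne x'}\frac{|f(x)-f(x')|}{\max_j|x_j-x_j'|^s}.
\]
Let $\Pi_+^s$ be the set of mechanisms in $\Pi_+$ whose components are in $C^s$. It is an open subset of $\prod_rC^s(\X_r)$.

\begin{theorem}
\label{thm:smooth}
With the smooth envelope, for every family $\Rc$ and every $0<s\le1$, the map $\eta\mapsto\pi$ is a real-analytic bijection from $\prod_rC^s(\X_r)$ onto $\Pi_+^s$, and its inverse is real-analytic.
\end{theorem}

In particular, $\pi_*(x)$ is then positive at every $x$, and not only almost everywhere. When all variables are discrete, Theorem \ref{thm:smooth} gives a diffeomorphism from a Euclidean space onto the interior of the polytope of MAR mechanisms. In that case the explicit envelope $1+\log\sum_y\exp W(x_r,y)$ may also be used in Theorem \ref{thm:bijection}.

\begin{remark}
\label{rem:structure}
Several hypotheses about the mechanism are linear in the predictors. Both \eqref{eq:hard} and \eqref{eq:smooth} preserve the property of not depending on a given variable $x_j$. By \eqref{eq:link} and iteration of \eqref{eq:bellman}, the mechanism is therefore free of $x_j$ if and only if all the predictors are. Thus missingness completely at random corresponds to constant predictors. If the predictors involve only variables that are always observed, then $M_rW=1+W$ and we recover \eqref{eq:logit}.
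\end{remark}

\section{Estimation}
\label{sec:estimation}

Consider the regression model given by the smooth envelope and
\begin{equation}
\label{eq:linear}
\eta_r(x_r)=\gamma_r^TZ_r(x_r),\qquad r\in\Rc,
\end{equation}
where each $Z_r$ is a known vector of linearly independent functions in $C^s(\X_r)$. The parameter $\gamma=(\gamma_r)$ ranges over all of $\mathbb{R}^K$, and the law of $X$ is left unspecified. Apart from a term that does not involve $\gamma$, one observation contributes
\[
\ell(\gamma)=\log\pi_R(X_R;\gamma)
\]
to the log-likelihood. By Theorem \ref{thm:smooth} this is finite and smooth for every $\gamma$ and every data point. Write $\Pn$ for the average over $n$ independent observations.

The parameter space is not compact, and the likelihood need not vanish as $\gamma$ tends to infinity. The next theorem shows that maximization over the whole space is nevertheless justified.

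\begin{theorem}
\label{thm:mle}
Suppose that \eqref{eq:linear} holds with true value $\tgamma$, and that $X$ falls in every nonempty open subset of $\X$ with positive probability. Let $S=\nabla\ell(\tgamma)$ and $I=E(SS^T)$. Then $I$ is nonsingular. Almost surely, for all large $n$, the function $\Pn\ell$ has a unique maximizer $\widehat\gamma$ over $\mathbb{R}^K$. Moreover $\widehat\gamma\to\tgamma$ almost surely, and
\[
\widehat\gamma-\tgamma=I^{-1}\Pn S+o_p(n^{-1/2}).
\]
Further, let $U=u(X)$ have mean $\mu$ and finite variance, and put $\varphi=\one(R=*)U/\pi_*(X;\tgamma)-\mu$. Then the weighted estimator
\[
\widehat\mu=\Pn\{\one(R=*)\,U/\pi_*(X;\widehat\gamma)\}
\]
is asymptotically linear, with influence function $\varphi-E(\varphi S^T)I^{-1}S$.
\end{theorem}

The form of this influence function is that found by \citet{robins1994} and \citet{sun2018}. What the link adds is that the model is regular at every $\gamma$, and that no constraint is needed in fitting it.

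\begin{remark}
The locally efficient estimators of \citet{robins1994} require the inverse of the operator
\[
V\mapsto\pi_*V+\sum_r\pi_rE_Q(V\mid X_r)
\]
on $L^2(Q)$, where $Q$ is a working law for $X$. This involves the fitted mechanism on the whole support of $Q$, and not only at the complete cases. Under our model the operator is self-adjoint, and its quadratic form lies between $\min_x\pi_*(x)\,E_QV^2$ and $E_QV^2$. It is therefore invertible for every $\gamma$ and every $Q$.
\end{remark}

\section{Computational cost}
\label{sec:cost}

Suppose that the variables are binary and that at most $k$ of them are missing from any record. Computing $\pi_r(x_r)$ from \eqref{eq:link} then takes at most $2^k$ evaluations of $W$, however large $d$ is. The incoherent model in (II) needs only one evaluation of one predictor. It is natural to ask whether some other coherent model could be nearly as cheap.

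We answer this for three variables with $N$ levels each and $\Rc=\{\{1,2\},\{1,3\},\{2,3\}\}$. When $N=2^k$, each variable may be viewed as a block of $k$ binary items. To cover every deterministic implementation, we count only the bits of the parameter that are read, and allow all other computation for free.

Define a \emph{stored model of depth $q$} as follows. Its parameter is a string $\theta\in\{0,1\}^L$, where $L$ is arbitrary. For each $r$ and $x_r$, a number $\pi_r(x_r;\theta)\in[0,1]$ is computed by a decision tree that reads at most $q$ bits of $\theta$. The position of each bit may depend on the values of those already read. The model is coherent if
\[
\sum_{r\in\Rc}\pi_r(x_r;\theta)\le1\qquad\text{for all $x$ and all $\theta$}.
\]
We call it \emph{rich} if for every $\pi\in\Pi_+$ there is a $\theta$ such that $|\pi_r(x_r;\theta)-\pi_r(x_r)|\le1/8$ for all $r$ and $x_r$.

\begin{theorem}
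\label{thm:cost}
Let $q(N)$ be the smallest depth of a stored model that is both coherent and rich. There is an absolute constant $c>0$ such that, for all $N$,
\[
cN^{1/6}\le q(N)\le10(2N+1).
\]
The upper bound is achieved by the link \eqref{eq:link} with the envelope \eqref{eq:hard}.
\end{theorem}

Thus the optimal cost is $2^{\Theta(k)}$. Either requirement alone can be met at constant depth: a table of rounded probabilities is rich, and a fixed mechanism is coherent. In particular, no link that consults a bounded number of predictor values, each stored to fixed precision, can be both coherent and rich for all $N$.

Stored models are closely related to the local proof systems of \citet{beyersdorff2013} and \citet{krebs2013}. Our proof reduces the question to the generation of triangle-free graphs. It fixes the bits that are read most often, a device used for bit-probe lower bounds by \citet{viola2012}. It then groups sparse random graphs by a short description, in the spirit of the container method \citep{balogh2015,saxton2015}.

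\section{Discussion}
\label{sec:discussion}

We have given a regression model for nonmonotone MAR mechanisms that is valid for all coefficients and, with unrestricted predictors, assumes nothing beyond MAR and positivity. The analyst specifies one predictor for each pattern, as in multinomial logistic regression. The same construction can be used to simulate general MAR data, or to place a prior on the mechanism without truncation. The proof of parts (a)--(c) of Theorem \ref{thm:bijection} uses only \eqref{eq:envelope}, so it also applies to coarsening at random with finitely many coarsening maps.

The approach has limitations. Outside the multinomial logistic case in Remark \ref{rem:structure}, the coefficients are not log odds ratios, and their meaning depends on the envelope. This matters little when the mechanism is a nuisance parameter. We do not claim that the log-likelihood is concave, and Theorem \ref{thm:mle} concerns its global maximizer. We have not studied finite sample performance. Finally, Theorem \ref{thm:cost} leaves open the exact exponent, as well as the cost of randomized evaluation.

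\clearpage
\begin{center}
{\Large Supplementary Materials}
\end{center}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\section{Proof of Theorem \ref{thm:bijection}}

\noindent{\it The two envelopes}

\medskip
Write $\overline W(x_r)=\esssup_yW(x_r,y)$. By Fubini's theorem, $W\le\overline W$ almost everywhere. The map $W\mapsto\overline W$ does not increase distances, so \eqref{eq:hard} is an envelope.

The integral in \eqref{eq:smooth} is nonincreasing in $m$. The infimum may therefore be taken over rational $m$, and it is measurable. The integral is at most $h(1)$ when $m=\overline W+1$, and is infinite when $m<\overline W+1/2$. Hence
\begin{equation}
\label{eq:sandwich}
\overline W+\tfrac12\le M_rW\le\overline W+1 .
\end{equation}
Since $h$ is nonincreasing, for any constant $t$,
\begin{equation}
\label{eq:compare}
W(x_r,\cdot)\le W'(x_r',\cdot)+t\quad\Longrightarrow\quad (M_rW)(x_r)\le(M_rW')(x_r')+t .
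\end{equation}
These two facts give \eqref{eq:envelope}.

\bigskip
\noindent{\it Proof of (a) and (b)}

\medskip
Let the $w_r$ be bounded and nonnegative. Then $M_rW\ge W+1/2$, so $\pi_r$ is a well-defined nonnegative function of $x_r$, and
\[
\sum_r\pi_r\le\frac{W}{W+1/2}=1-\frac1{1+2W}.
\]
Thus $\pi\in\Pi$.

Conversely, fix $\pi\in\Pi$, and put $\rho=\|\sum_r\pi_r\|<1$ and $TW=\sum_r\pi_rM_rW$. By \eqref{eq:envelope},
\[
|TW-TW'|\le\sum_r\pi_r\|W-W'\|\le\rho\|W-W'\| .
\]
So $T$ is a contraction of $L^\infty(\nu)$ and has a unique fixed point $W$. As $T$ preserves nonnegativity, $W=\lim_jT^j0$ is nonnegative. The functions $w_r=\pi_rM_rW$ are bounded, nonnegative, and depend only on $x_r$. Their sum is $TW=W$, so the link maps them to $\pi$.

If $(w_r')$ is any preimage of $\pi$, with sum $W'$, then $w_r'=\pi_rM_rW'$. Summing over $r$ gives $W'=TW'$. Hence $W'=W$ and $w'=w$.

\bigskip
\noindent{\it Proof of (c)}

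\medskip
We have $\pi_r/2\le w_r\le\pi_r\|M_rW\|$. So $\eta_r$ is bounded if and only if $\pi_r$ is bounded away from zero. Continuity of $\eta\mapsto\pi$ follows from \eqref{eq:envelope}. For the inverse, let $\pi'$ be another mechanism, with corresponding $W'$ and $\rho'$. Subtracting the two versions of \eqref{eq:bellman} gives
\[
(1-\rho')\|W-W'\|\le\sum_r\|\pi_r-\pi_r'\|\,\|M_rW\| .
\]
Hence $W$ depends continuously on $\pi$, and so does $\eta_r=\log\pi_r+\log M_rW$ on $\Pi_+$. \qed

\section{Proof of Theorem \ref{thm:smooth}}

We use two standard facts. First, $C^s$ is a Banach algebra in which the spectrum of a function is its range. By the holomorphic functional calculus, if $g$ is real-analytic on an open interval then $f\mapsto g\circ f$ is real-analytic on the open set of $f\in C^s$ with values in that interval. The second fact is the analytic implicit function theorem \citep[\S15]{deimling1985}. Suppose that $F(a,b)$ is a real-analytic map between Banach spaces, that $F(a_0,b_0)=0$, and that $\partial_aF(a_0,b_0)$ has a bounded inverse. Then near $(a_0,b_0)$ the zeros of $F$ form the graph of a real-analytic function $a(b)$.

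\bigskip
\noindent{\it The smooth envelope is analytic}

\medskip
Let $W\in C^s(\X)$, choose $B>[W]$, and fix $x_r$. For $m>\overline W+1/2$, the integral in \eqref{eq:smooth} is finite, continuous and strictly decreasing, with limit $1<h(1)$ at infinity. As $m$ decreases to $\overline W+1/2$, it increases to
\[
J=\int\exp\Big[\frac1{2\{\overline W(x_r)-W(x_r,y)\}}\Big]\nu_{-r}(dy).
\]
A ball of radius $t\le1$ about a maximizer of $W(x_r,\cdot)$ has measure at least $c_0t^d$, where $c_0>0$ depends only on $\X$. Thus $J\ge c_0t^d\exp\{1/(2Bt^s)\}$ for all such $t$, and so $J=\infty$. It follows that $(M_rW)(x_r)$ is the unique root of
\begin{equation}
\label{eq:root}
\int h\{m-W(x_r,y)\}\,\nu_{-r}(dy)=h(1),
\end{equation}
and that $M_rW-W>1/2$ everywhere. By \eqref{eq:compare},
\begin{equation}
\label{eq:holder}
[M_rW]\le[W].
\end{equation}

The left side of \eqref{eq:root} defines a real-analytic map into $C^s(\X_r)$ on the open set of pairs $(m,W)\in C^s(\X_r)\times C^s(\X)$ with $m-W>1/2$. Its derivative in $m$ is multiplication by $\int h'(m-W)\,d\nu_{-r}$. This is a strictly negative H\"older function on a compact set, so the derivative is invertible. Hence $M_r:C^s(\X)\to C^s(\X_r)$ is real-analytic. Its derivative at $W$ is
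\[
P_rV=\int k_rV\,d\nu_{-r},\qquad k_r=\frac{h'(M_rW-W)}{\int h'(M_rW-W)\,d\nu_{-r}} .
\]
The function $k_r$ is positive, belongs to $C^s(\X)$, and integrates to one in $y$. Therefore
\begin{equation}
\label{eq:kernel}
\|P_rV\|\le\|V\|,\qquad [P_rV]\le[V]+[k_r]\,\|V\| .
\end{equation}
It follows that the link is real-analytic and maps $\prod_rC^s(\X_r)$ into $\Pi_+^s$. It is injective by Theorem \ref{thm:bijection}.

\bigskip
\noindent{\it The link is onto}

\medskip
Fix $\pi\in\Pi_+^s$, let $\rho$ and $T$ be as in the previous proof, and put $b=\sum_r[\pi_r]$ and $W_j=T^j0$. By \eqref{eq:sandwich} and induction, $0\le W_j\le\rho/(1-\rho)$ and $0\le M_rW_j\le1/(1-\rho)$. Write
\begin{align*}
W_{j+1}(x)-W_{j+1}(x')={}&\sum_r\pi_r(x)\{M_rW_j(x)-M_rW_j(x')\}\\
&+\sum_r\{\pi_r(x)-\pi_r(x')\}M_rW_j(x').
\end{align*}
By \eqref{eq:holder}, $[W_{j+1}]\le\rho[W_j]+b/(1-\rho)$. Hence $[W_j]\le b/(1-\rho)^2$ for all $j$, and the same bound holds for the uniform limit $W$. Thus $\eta_r=\log\pi_r+\log M_rW$ belongs to $C^s(\X_r)$.

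\bigskip
\noindent{\it The inverse is analytic}

\medskip
The map $(W,\pi)\mapsto W-\sum_r\pi_rM_rW$ is real-analytic. Its derivative in $W$ is $\mathrm{Id}-A$, where $A=\sum_r\pi_rP_r$. By \eqref{eq:kernel} and the same decomposition as above, there is a finite $C$ such that
\[
\|AV\|\le\rho\|V\|,\qquad [AV]\le\rho[V]+C\|V\| .
\]
These are inequalities of the type introduced by \citet{doeblin1937}. Choose $\epsilon>0$ with $\rho+\epsilon C<1$. In the equivalent norm $\|V\|+\epsilon[V]$, the operator $A$ has norm at most $\rho+\epsilon C$. So $\mathrm{Id}-A$ is invertible on $C^s(\X)$. By the implicit function theorem, $W$ is a real-analytic function of $\pi$, and hence so is $\eta$. \qed

\section{Proof of Theorem \ref{thm:mle}}

Write $\dot\pi$ for the true mechanism, and let $\Gamma_n=\{\gamma:\Pn\ell(\gamma)\ge\Pn\ell(\tgamma)\}$. We first show that $\Gamma_n$ shrinks to $\tgamma$. Some of the averages below involve unobserved values; they are used only in the proof.

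\bigskip
\noindent{\it Differences between predictors are bounded}

\medskip
Define the seminorm $D(\gamma)=\max_{r,t\in\Rc}\|\eta_r-\eta_t\|$. Let
\[
g_\gamma=\max_{t\in\Rc}\{\eta_t(X)-\eta_R(X)\}\quad\text{if }R\in\Rc,\qquad g_\gamma=0\quad\text{if }R=* .
\]
Since $M_rW\ge W\ge e^{\eta_t}$ for all $r$ and $t$, we have $\ell(\gamma)\le-g_\gamma$. The function $g_\gamma$ is nonnegative and positively homogeneous in $\gamma$, and $|g_\gamma-g_{\gamma'}|\le D(\gamma-\gamma')$. If $D(\gamma)>0$ then $Eg_\gamma>0$, because the predictors are continuous, $X$ has full support, and every $\dot\pi_r$ is positive.

The unit sphere of $D$ is compact in the quotient of $\mathbb{R}^K$ by $\{D=0\}$. The law of large numbers therefore holds uniformly on it. So there is a $c_1>0$ such that, almost surely for all large $n$, $\Pn g_\gamma\ge c_1D(\gamma)$ for every $\gamma$. Since $\ell(\tgamma)$ is bounded, there is a constant $C_1$ such that eventually
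\[
\Gamma_n\subseteq\Gamma=\{\gamma:D(\gamma)\le C_1\}.
\]

\bigskip
\noindent{\it A uniform law of large numbers on $\Gamma$}

\medskip
Let $o=\bigcap_{r\in\Rc}r$ be the set of variables that are always observed. Fix $t\in\Rc$ and a point $x^0\in\X$, and put
\[
\zeta(x_o)=\eta_t(x_o,x^0_{-o}),\qquad \xi_r=\eta_r-\zeta .
\]
If $o$ is empty then $\zeta$ is a constant. Both $\zeta$ and $\xi$ are linear in $\gamma$. When $D(\gamma)=0$, the predictors all equal one function, which is free of each $x_j$ with $j\notin o$, and so $\xi=0$. Hence, as $\gamma$ ranges over $\Gamma$, $\xi$ ranges over a compact set $\mathcal K$ of continuous functions.

For a real number $a$, let $\Psi(a,\xi)$ be the mechanism with predictors $a+\xi_r$. No envelope alters $x_o$, so $\pi(x;\gamma)$ is the value of $\Psi\{\zeta(x_o),\xi\}$ at $x$. Put $\Xi=\sum_re^{\xi_r}$. By \eqref{eq:sandwich},
\[
\frac{e^{\xi_r}}{\max_y\Xi(x_r,y)+e^{-a}}\le\Psi_r(a,\xi)\le\frac{e^{\xi_r}}{\max_y\Xi(x_r,y)+e^{-a}/2}.
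\]
Together with Theorem \ref{thm:bijection}(c), this shows that $\Psi$ extends to a map on $[-\infty,\infty]\times\mathcal K$ that is continuous in the supremum norm, with
\[
\Psi_r(-\infty,\xi)=0,\qquad \Psi_r(\infty,\xi)=\frac{e^{\xi_r}}{\max_y\Xi(x_r,y)} .
\]

As in \citet{vandegeer1993}, consider
\[
m_\gamma=\log\frac{\pi_R(X;\gamma)+\dot\pi_R(X)}{2\dot\pi_R(X)} .
\]
This is a bounded Lipschitz function of $\pi_R(X;\gamma)$. Fix $\epsilon>0$. By uniform continuity of $\Psi$, there are a finite partition of the line into intervals $I_i$ and a finite set of bounded functions of $(R,X)$ with the following property. Each $m_\gamma$ with $\gamma\in\Gamma$ is uniformly within $\epsilon$ of $\sum_i\one\{\zeta(X_o)\in I_i\}f_i$, for some functions $f_i$ in that set.

Since $\zeta$ ranges over a finite-dimensional vector space, the sets $\{\zeta\in I_i\}$ form a Vapnik--Chervonenkis class. Their indicators, multiplied by a fixed bounded function, obey the uniform strong law \citep[Chapter 19]{vaart1998}. As $\epsilon$ is arbitrary,
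\begin{equation}
\label{eq:ulln}
\sup_{\gamma\in\Gamma}|\Pn m_\gamma-Em_\gamma|\to0\qquad\text{almost surely.}
\end{equation}

\bigskip
\noindent{\it Proof of consistency}

\medskip
The quantity $-E(m_\gamma\mid X=x)$ is the Kullback--Leibler divergence of $\dot\pi(x)$ from the average of $\dot\pi(x)$ and $\pi(x;\gamma)$. It is nonnegative, and positive wherever the two mechanisms differ. By injectivity of the link and full support, the continuous function $Em_\gamma$ is negative at every $\gamma\ne\tgamma$.

Now let $\gamma_j\in\Gamma$ with $|\gamma_j|\to\infty$. The components of each $Z_r$ are linearly independent and $\xi_j$ is bounded, so $\|\zeta_j\|\to\infty$. Along a subsequence, $\xi_j\to\xi$ and $\zeta_j/\|\zeta_j\|$ converges uniformly to a nonzero continuous function. Hence there is a nonempty open set $O$ of values of $x_o$ on which $\zeta_j\to-\infty$, or one on which $\zeta_j\to\infty$. For $x_o\in O$, the mechanisms converge to $\Psi(-\infty,\xi)$ or $\Psi(\infty,\xi)$, respectively.

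The first limit gives probability zero to every incomplete pattern. The second gives probability zero to a complete case at any $x$ for which $x_{-o}$ maximizes $\Xi(x_o,\cdot)$. In either case, by continuity, the limit differs from $\dot\pi$ on a nonempty open subset of $\{x:x_o\in O\}$. By bounded convergence, $\limsup_jEm_{\gamma_j}<0$ along the subsequence. It follows that, for every $\epsilon>0$,
\[
\sup\{Em_\gamma:\gamma\in\Gamma,\ |\gamma-\tgamma|\ge\epsilon\}<0 .
\]
Concavity of the logarithm gives $m_\gamma\ge\{\ell(\gamma)-\ell(\tgamma)\}/2$, so $\Pn m_\gamma\ge0$ on $\Gamma_n$. By \eqref{eq:ulln}, the closed set $\Gamma_n$ is eventually contained in the ball of radius $\epsilon$ about $\tgamma$. Thus the maximum of $\Pn\ell$ is eventually attained, and all maximizers converge to $\tgamma$.

\bigskip
\noindent{\it Proof of asymptotic linearity}

\medskip
Suppose that $v^TIv=0$. Then the derivative of each $\pi_r$ at $\tgamma$ in the direction $v$ vanishes almost surely, and hence everywhere. By Theorem \ref{thm:smooth} the derivative of the link is injective. So $v_r^TZ_r=0$ for all $r$, and $v=0$. Thus $I$ is nonsingular.

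By Theorem \ref{thm:smooth}, the first three derivatives of $\ell$ are bounded near $\tgamma$, uniformly in the data. Differentiating \eqref{eq:complete} gives $ES=0$ and $E\nabla^2\ell(\tgamma)=-I$. It follows that $\Pn\ell$ is eventually strictly concave on a fixed ball about $\tgamma$, so the maximizer is unique. A Taylor expansion of $\Pn\nabla\ell(\widehat\gamma)=0$ gives the stated expansion of $\widehat\gamma$.

Finally, the gradient of $\one(R=*)U/\pi_*(X;\gamma)$ at $\tgamma$ is $-(\varphi+\mu)S$, whose mean is $-E(\varphi S)$. The second derivatives are bounded near $\tgamma$ by a constant times $|U|$. Hence
\[
\widehat\mu-\mu=\Pn\varphi-E(\varphi S^T)(\widehat\gamma-\tgamma)+o_p(n^{-1/2}),
\]
which gives the influence function. \qed

\section{Proof of Theorem \ref{thm:cost}}

\noindent{\it Proof of the upper bound}

\medskip
Store each $w_r(x_r)$ in ten bits, as a multiple of $1/64$ in $[0,16)$, and use the envelope \eqref{eq:hard}. The model is coherent by Theorem \ref{thm:bijection}. To compute $\pi_r(x_r)$ we read $w_r(x_r)$ and $N$ entries for each of the other two patterns. The depth is therefore $10(2N+1)$.

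Given $\pi\in\Pi_+$, let $w$ be the preimage of $(15/16)\pi$. By \eqref{eq:bellman}, $\|W\|\le(15/16)(1+\|W\|)$, so $w_r\le W\le15$. Round $w$ down to $w'$. This changes each $w_r$ by at most $1/64$ and each $M_rW$ by at most $3/64$. Since $M_rW'\ge1$ and $w_r\le M_rW$,
\[
\Big|\frac{w_r}{M_rW}-\frac{w_r'}{M_rW'}\Big|\le|w_r-w_r'|+|M_rW-M_rW'|\le\frac1{16}.
\]
The total error is at most $1/8$, so the model is rich.

\bigskip
\noindent{\it Reduction to triangle-free graphs}

\medskip
Fix a coherent and rich model of depth $q$. Identify the $3N^2$ pairs $(r,x_r)$ with the edges of the complete tripartite graph whose parts are the three sets of levels. We call $r$ the \emph{type} of the edge. The $N^3$ values of $x$ are the triangles, and each edge lies in $N$ of them.

Say that $\theta$ \emph{accepts} the edge $(r,x_r)$ if $\pi_r(x_r;\theta)>1/3$. By coherence, no $\theta$ accepts all three edges of a triangle. On the other hand, for each triangle-free graph there is a $\theta$ that accepts all its edges. Indeed, assigning $0.48$ to its edges and $0.01$ to all other edges gives a mechanism in $\Pi_+$, and $0.48-1/8>1/3$.

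Suppose for now that $2^q\ge3N^2$. Discarding the bits that occur in no tree, we may assume that $L\le3N^22^q\le4^q$. Put
\[
p=\frac1{14\sqrt N},\qquad \delta=10^{-4},\qquad \tau=\frac{\delta pN}{q}.
\]
We shall derive a contradiction from the assumption that
\begin{equation}
\label{eq:small}
q^3\le\frac{\delta pN}{2304}.
\end{equation}

\bigskip
\noindent{\it Fixing the bits that are read often}

\medskip
Let $G$ contain each edge independently with probability $p$, and let $G^-$ consist of the edges of $G$ that lie in no triangle of $G$. For each possible $G$, choose a string $\theta(G)$ that accepts every edge of $G^-$. We have $E|G|=3pN^2$ and $E|G\setminus G^-|\le3p^3N^3$. By Markov's inequality, the event
\[
\mathcal E=\{|G|\le12pN^2,\ \ |G\setminus G^-|\le12p^3N^3\}
\]
has probability at least $1/2$.

Call a position \emph{heavy} for $G$ if, on input $\theta(G)$, it is read by the trees of more than $\tau$ edges of $G$. On $\mathcal E$, the number of heavy positions is at most
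\[
H=12pN^2q/\tau=12Nq^2/\delta .
\]
The \emph{signature} of $G$ is its set of heavy positions together with the values of $\theta(G)$ there. At most $(2L+1)^H\le16^{qH}$ signatures occur on $\mathcal E$. Hence there is an event $\mathcal F\subseteq\mathcal E$ on which the signature is constant and for which
\begin{equation}
\label{eq:class}
\log\frac1{P(\mathcal F)}\le\log2+qH\log16\le4qH=\frac{48Nq^3}{\delta}\le\frac{pN^2}{48}.
\end{equation}
The last step uses \eqref{eq:small}.

\bigskip
\noindent{\it Most edges remain typical}

\medskip
For an edge $e$, let $u_e=P(e\in G\mid\mathcal F)$ and $v_e=P(e\in G^-\mid\mathcal F)$. The Kullback--Leibler divergence of $P(\cdot\mid\mathcal F)$ from $P$ equals $\log\{1/P(\mathcal F)\}$. Since $P$ is a product measure, this is at least the sum of the divergences of the marginals. Each of those is at least the corresponding squared Hellinger distance. Thus \eqref{eq:class} gives
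\[
\sum_e(\sqrt{u_e}-\sqrt p)^2\le pN^2/48 .
\]
A term with $u_e\notin[p/2,2p]$ exceeds $p/12$, so there are at most $N^2/4$ such edges. Also $\sum_e(u_e-v_e)\le12p^3N^3$, because $\mathcal F\subseteq\mathcal E$. So at most $48p^2N^3\le N^2/4$ edges have $u_e-v_e>p/4$.

Call an edge \emph{typical} if $p/4\le v_e\le2p$, and a triangle typical if all its edges are. We have shown that at most $N^2/2$ edges are not typical. Hence at least $N^3/2$ triangles are typical.

\bigskip
\noindent{\it Combining three parameter values}

\medskip
Draw three graphs $G_r$, $r\in\Rc$, independently from $P(\cdot\mid\mathcal F)$. Say that a typical triangle is \emph{covered} if, for each $r$, its edge of type $r$ belongs to $G_r^-$. The expected number of covered triangles is at least
\[
\frac{N^3}2\Big(\frac p4\Big)^3=\frac{p^3N^3}{128}.
\]

Let $r\ne t$, let $e\in G_r$ have type $r$, and let $f\in G_t$ have type $t$. Say that $e$ and $f$ \emph{clash} if $\theta(G_r)$ and $\theta(G_t)$ differ at a position that is read both by the tree of $e$ on input $\theta(G_r)$ and by the tree of $f$ on input $\theta(G_t)$. The two graphs have the same signature, so such a position is not heavy for $G_t$. Each $e$ therefore clashes with at most $q\tau$ edges $f$. Whatever the values of $G_r$ and $G_t$, the number of clashing pairs is at most
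\[
12pN^2q\tau=12\delta p^2N^3 .
\]
Each pair lies in at most one triangle. If that triangle is typical then, given $G_r$ and $G_t$, it is covered with probability at most $2p$, by independence of the third graph. Summing over the three pairs of types, the expected number of covered triangles that contain a clash is at most
\[
72\,\delta p^3N^3<\frac{p^3N^3}{128}.
\]

Consequently, for some choice of the three graphs, there is a covered triangle with no clash. The three accepting paths for its edges agree at every position that two of them share. Some single string $\theta$ is therefore consistent with all three paths. This string accepts a triangle, which contradicts coherence.

Thus \eqref{eq:small} fails, that is, $q>c_2N^{1/6}$ with $c_2=\{\delta/(14\cdot2304)\}^{1/3}$. A model of depth $q$ also has every larger depth. So, without the assumption $2^q\ge3N^2$, we obtain
\[
\max\{q(N),\lceil\log_2(3N^2)\rceil\}>c_2N^{1/6}.
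\]
This gives $q(N)>c_2N^{1/6}$ for all large $N$. A model of depth zero cannot be rich, so $q(N)\ge1$ for every $N$. Decreasing the constant gives the lower bound for all $N$. \qed

\end{document}
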